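\documentclass[a4paper,12pt]{amsart}
\usepackage[textwidth=455pt,hmarginratio={1:1},vmarginratio={1:1}]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\Oh}[1]{\mathcal{O}(#1)}
\newcommand{\Gov}{G_{ov}}
\newcommand{\MD}{\mathcal{M}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\DS}{\mathrm{DS}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\ms}[1]{\{\!\{#1\}\!\}}
\let\leq\leqslant
\let\geq\geqslant

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}

\title[Normalized models of circular-arc graphs: a short proof]
{The structure of normalized models of circular-arc graphs -- a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A circular-arc graph records which members of a family of arcs of a circle intersect.
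Krawczyk (2024) proved that the normalized models of such a graph are described by a tree of linear size, the PQSM-tree.
He deduced that circular-arc graphs can be canonized, and hence tested for isomorphism, in linear time.
We give a short proof of these results.

We compare two models by colouring each pair of arcs according to whether the arcs do not overlap, overlap in the same way in both models, or overlap in opposite ways.
No triangle receives three colours, and the structure theorem follows from an elementary lemma of Gallai on such colourings.
Split decomposition is not needed, and one argument covers both the prime and the parallel case.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A graph is a \emph{circular-arc graph} if its vertices can be assigned arcs of a circle so that two vertices are adjacent exactly when their arcs meet.
With a line in place of the circle one gets the interval graphs.
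The PQ-tree of Booth and Lueker~\cite{BL76} describes all models of an interval graph, and it yields a linear-time isomorphism test~\cite{LB79}.
The analogous results for circular-arc graphs came much later.
Hsu~\cite{Hsu95} proposed both a decomposition tree and an isomorphism algorithm, but counterexamples were found to the algorithm~\cite{Cur13} and to the tree~\cite{Kra24c,Kra25}.
Krawczyk~\cite{Kra19,Kra24} settled both problems by describing all \emph{normalized} models, in which the relative position of any two arcs is dictated by the neighbourhoods of the two vertices.
His description is simple, but its proof is a long case analysis resting on the structure theory of circle graphs.

\subsection{Our results}
We give a new proof of the following two theorems from~\cite{Kra24}.
Throughout, $n$ and $m$ are the numbers of vertices and edges of the input graph, and \emph{linear time} means $\Oh{n+m}$ steps of a word RAM.
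The PQSM-tree is defined in Section~\ref{sec:ds}.

\begin{theorem}
\label{thm:intro-structure}
Let $G$ be a circular-arc graph without twins and universal vertices.
The normalized models of $G$ correspond bijectively to the orderings of the PQSM-tree of $G$.
This tree depends only on $G$, has size $\Oh{n}$, and can be computed in linear time.
\end{theorem}

\begin{theorem}
\label{thm:intro-canon}
Given a circular-arc graph, one can compute in linear time a string of $\Oh{n}$ integers of value $\Oh{n}$, so that two graphs get the same string if and only if they are isomorphic.
In particular, isomorphism of circular-arc graphs is decidable in linear time.
\end{theorem}

The idea is to compare two normalized models $\phi$ and $\psi$ directly.
Two arcs that do not overlap are placed identically in both, whereas two overlapping arcs have two possible placements, which are mirror images.
Colour a pair of vertices \emph{white} if its arcs do not overlap, \emph{blue} if they overlap in the same way in $\phi$ and $\psi$, and \emph{red} otherwise.
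There is no triangle with three colours, so by a lemma of Gallai some colour spans a disconnected graph.

Suppose, for example, that the graph of overlapping pairs is prime.
Then white is connected, so after reflecting $\psi$ if necessary, red is disconnected.
The red components are modules, hence single vertices.
Thus no pair is red, and $\psi$ equals $\phi$.
This is the uniqueness statement that takes up most of~\cite[Section~8]{Kra24}.
The general case needs three more lemmas, Lemmas~\ref{lem:transfer}--\ref{lem:redblue}.

Apart from the existence of a normalized model, the structure theorem uses only the classical results on modules and transitive orientations recalled in Section~\ref{sec:prelim}.
The algorithms call the same published subroutines as those of~\cite{Kra24}.
No lemma of~\cite{Kra19,Kra24} is assumed.

\medskip
The remaining sections are as follows:
\begin{itemize}
\item Sections~\ref{sec:prelim} and~\ref{sec:models} fix the notation and collect elementary facts.
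\item Section~\ref{sec:related} compares the proof with earlier work and traces its ingredients.
\item Section~\ref{sec:ds} defines the PQSM-tree and states the structure theorem precisely.
\item Section~\ref{sec:proof} proves it. This section contains the new argument.
\item Sections~\ref{sec:algo} and~\ref{sec:canon} give the two linear-time algorithms.
\end{itemize}

\section{Preliminaries}
\label{sec:prelim}

In a graph $(V,{\sim})$ we write $u\parallel v$ if $u$ and $v$ are distinct and non-adjacent.
The closed neighbourhood of $v$ is $N[v]$.
A vertex $v$ is \emph{universal} if $N[v]=V$, and distinct $u,v$ are \emph{twins} if $N[u]=N[v]$.

A \emph{circular word} is a word up to cyclic shifts, drawn clockwise on a circle; equality of circular words is written~$\equiv$.
A set of letters is \emph{contiguous} in a word if it occupies consecutive positions.
For $C\subseteq V$ let $C^*=\{v^0,v^1: v\in C\}$.
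The letters $v^0,v^1$ are the \emph{ends} of~$v$.
For $a=v^j$ we put $\bar a=v^{1-j}$, and for $X\subseteq V^*$ we put $\ov X=\{\bar a:a\in X\}$.
If $\phi$ is a circular order of $V^*$, then $\phi\Vert C$ is its restriction to $C^*$.
The \emph{reflection} $\tau^R$ of a word $\tau$ is obtained by reading $\tau$ backwards and exchanging the superscripts $0$ and~$1$.

\subsection{Modular decomposition and transitive orientations}
A non-empty set $M\subseteq V$ is a \emph{module} if each vertex outside $M$ is adjacent to all or to none of~$M$.
A module is \emph{strong} if it is comparable by inclusion with every module it meets.
Under inclusion, the strong modules form a tree $\MD(V,{\sim})$ whose root is $V$ and whose leaves are the singletons.
An inner node $M$ is \emph{parallel} if $(M,{\sim})$ is disconnected and \emph{serial} if $(M,{\parallel})$ is disconnected; its children are then the components of that graph.
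Otherwise $M$ is \emph{prime}.

Every module is either strong or a union of children of a serial or parallel node~\cite{Gal67}.
In particular, if $V$ is prime, then each module other than $V$ lies in a child of~$V$.

\begin{theorem}[\cite{Gal67}]
\label{thm:gallai}
Suppose $(V,{\sim})$ has a transitive orientation.
Every transitive orientation directs all edges between two given siblings of $\MD(V,{\sim})$ the same way.
The transitive orientations are obtained by choosing, independently for each inner node $M$, a transitive orientation of the quotient graph on the children of~$M$.
For prime $M$ there are exactly two choices, each the reverse of the other.
\end{theorem}

\begin{theorem}[\cite{DM41}]
\label{thm:dm}
Let $<$ be a transitive orientation of $(V,{\parallel})$.
The map ${\prec}\mapsto({\prec}\cup{<},\,{\prec}\cup{>})$ is a bijection from the transitive orientations of $(V,{\sim})$ to the pairs of linear orders of $V$ that agree on adjacent vertices and extend $<$ and $>$, respectively.
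\end{theorem}

\subsection{Colourings without rainbow triangles}
Suppose the pairs of elements of a finite set $U$ are coloured with three colours.
A triangle is \emph{rainbow} if it has all three colours.
The \emph{components} of a colour are those of the graph on $U$ formed by the pairs of this colour, and the colour is \emph{disconnected on $U$} if it has at least two components.
We include the standard proof of the next lemma; see~\cite{GS04}.

\begin{lemma}[\cite{Gal67}]
\label{lem:gallai}
Suppose there is no rainbow triangle.
\begin{enumerate}
\item If $C$ is a component of some colour and $z\notin C$, then all pairs between $z$ and $C$ have the same colour.
\item If $|U|\geq2$, then some colour is disconnected on $U$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $u,v\in C$ and $uv$ has the colour of $C$, then $zu$ and $zv$ do not have this colour, so they are coloured alike.
The claim follows as $C$ is connected by such pairs.

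(2) We use induction, the case $|U|=2$ being clear.
Let $|U|\geq3$, let $v\in U$, and suppose that the colours $1,2,3$ are all connected on $U$.
Some colour, say $1$, has at least two components on $U\setminus\{v\}$.
By~(1), all pairs between two given components have the same colour.
The vertex $v$ is joined in colour $1$ to every component, in colour $2$ to some $a$ in a component $A$, and in colour $3$ to some vertex of a component $B$.
In any component $C\neq A$ pick $c$ with $vc$ of colour~$1$; the triangle $vac$ forces $ac$ to have colour~$2$.
So $A$ is joined in colour $2$ to all other components.
Likewise $B$ is joined in colour $3$ to all other components.
This is impossible, whether or not $A=B$.
\end{proof}

\section{Normalized models and conformal models}
\label{sec:models}

Until Section~\ref{sec:canon}, $G=(V,E)$ is a non-empty circular-arc graph without twins and universal vertices; thus $|V|\geq2$.
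We identify a family of arcs with distinct endpoints with a circular order $\phi$ of $V^*$, the arc of $v$ running clockwise from $v^0$ to~$v^1$.
The ends of two vertices have six circular orders.
In two of them the ends alternate, and the arcs \emph{overlap}.
The other four say that the arcs are disjoint, that one contains the other (two orders), or that they cover the circle.

\begin{definition}
The order $\phi$ is a \emph{normalized model} of $G$ if for all distinct $u,v\in V$:
\begin{itemize}
\item the arcs of $u$ and $v$ are disjoint if $uv\notin E$;
\item the arc of $v$ contains the arc of $u$ if $N[u]\subsetneq N[v]$;
\item the arcs cover the circle if $N[u]\cup N[v]=V$, every $w\in N[u]\setminus N[v]$ has $N[w]\subsetneq N[u]$, and every $w\in N[v]\setminus N[u]$ has $N[w]\subsetneq N[v]$;
\item the arcs overlap if none of these rules applies to $(u,v)$ or $(v,u)$.
\end{itemize}
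\end{definition}

A normalized model always exists~\cite{Hsu95,McC03}.
The \emph{overlap graph} $\Gov=(V,{\sim})$ consists of the pairs falling under the last rule.
From now on $\sim$, $\parallel$, modules, and components without a named colour refer to~$\Gov$, and the type and the children of $V$ refer to $\MD(\Gov)$.

We draw $v$ as a chord from $v^0$ to $v^1$, so that overlapping arcs become crossing chords.
For $a\in V^*$ let $\phi(a)$ be the set of letters met strictly between $a$ and $\bar a$ when going clockwise.
The sets $\phi(v^0)$ and $\phi(v^1)$ are the \emph{left} and the \emph{right side} of~$v$.
Following~\cite{Kra24}, we call a normalized model drawn with chords a \emph{conformal model}.
The four placements of two non-crossing chords differ in which side of each chord contains the other.
So the definition amounts to the following.

\begin{observation}
\label{obs:conformal}
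Let $\phi$ be a conformal model.
A circular order $\psi$ of $V^*$ is a conformal model if and only if $u$ and $v$ cross in $\psi$ whenever $u\sim v$, and both ends of $v$ lie on the same side of $u$ as in $\phi$ whenever $u\parallel v$.
In that case $\psi\Vert\{u,v\}\equiv\phi\Vert\{u,v\}$ for all $u\parallel v$.
\end{observation}

Since $\phi^R(a)=\ov{\phi(a)}$, the reflection of a conformal model $\phi$ is conformal, and it differs from $\phi$ on every crossing pair.

\subsection{Gaps}
For non-empty $C\subseteq V$, the letters of $C^*$ cut the circle into $2|C|$ open arcs, the \emph{gaps} of~$C$.
A gap is \emph{non-empty} if it contains a letter.

\begin{lemma}
\label{lem:gaps}
Let $\phi,\psi$ be conformal models and let $(C,{\sim})$ be connected.
\begin{enumerate}
\item Any two gaps of $C$ in $\phi$ lie on different sides of some chord of $C$.
\item If $\phi\Vert\{u,v\}\equiv\psi\Vert\{u,v\}$ for all $u,v\in C$, then $\phi\Vert C\equiv\psi\Vert C$.
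\end{enumerate}
\end{lemma}
\begin{proof}
(1) Two gaps cut $\phi\Vert C$ into two non-empty words.
If no chord had an end in each, then no chord of the first word would cross a chord of the second.

(2) Let $|C|\geq2$ and choose $v\in C$ with $C'=C\setminus\{v\}$ connected.
By induction $\phi\Vert C'\equiv\psi\Vert C'$.
By~(1), each end of $v$ lies in the same gap of $C'$ in both models.
The two ends lie in different gaps, because $v$ crosses a chord of~$C'$.
\end{proof}

By~(1), a chord outside a connected set $C$ that crosses no chord of $C$ has both ends in one gap of~$C$.
Hence, if $Q$ is a component, each other component lies in a single gap of~$Q$.
Whether two of them share a gap does not depend on the conformal model, by~(1) and Observation~\ref{obs:conformal}.

\subsection{Halves and bands}
A \emph{half} of $C$ in $\phi$ is a set $H\subseteq C^*$ that contains exactly one end of each chord of $C$ and is contiguous in $\phi\Vert C$.
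Then $\ov H=C^*\setminus H$ is a half too.
The two gaps of $C$ that separate $H$ from $\ov H$ are the \emph{poles} of $H$ and of~$\ov H$.
Each remaining gap lies \emph{inside} $H$ or inside~$\ov H$.

Let $x\notin C^*$ be a letter.
Reading $\phi$ clockwise from $x$, we meet a \emph{first} and a \emph{second} end of each chord of~$C$; the end $a$ is first exactly when $x\notin\phi(a)$.

\begin{observation}
\label{obs:pole}
The letter $x$ lies at a pole of some half of $C$ if and only if there are no $a,b\in C^*$ occurring in the order $x\,a\,\bar a\,b\,\bar b$.
That half then consists of the first ends or of the second ends, read from~$x$.
\end{observation}

Indeed, both conditions say that all first ends come before all second ends.

A non-empty set $C$ is a \emph{band} of $\phi$ if it has a half $H$ such that all letters outside $C^*$ lie at the poles of~$H$; equivalently, $H$ and $\ov H$ are contiguous in~$\phi$.
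We call $H$ and $\ov H$ the \emph{slots} of the band.
(In the language of~\cite{Kra24}, $C$ induces a consistent permutation model.)
Singletons are bands.
Every band is a module, since a chord with both ends at poles crosses all of $C$ or none of it.
By Observation~\ref{obs:pole}, a band other than $V$ has only one pair of slots.

\begin{lemma}
\label{lem:union}
If two bands $B,B'$ of $\phi$ intersect and $B\cup B'\neq V$, then $B\cup B'$ is a band.
\end{lemma}
\begin{proof}
Read $\phi$ from a letter outside $(B\cup B')^*$.
The first ends of $B$ form an interval of this word, and so do those of~$B'$.
The two intervals share a letter, so their union is an interval.
The same holds for the second ends.
\end{proof}

\section{Related work}
\label{sec:related}

Spinrad~\cite{Spi88} related the models of co-bipartite circular-arc graphs to transitive orientations of the overlap graph.
Hsu~\cite{Hsu95} proposed to use the modular decomposition of $\Gov$ for all circular-arc graphs, and he introduced the tree of components in Lemma~\ref{lem:tree}.
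Oriented conformal models, CA-modules, slots, metachords and the PQSM-tree are due to Krawczyk~\cite{Kra19,Kra24}, whose proof is the closest earlier work.
Other approaches to isomorphism, which do not aim at linear time or at describing all models, are taken in~\cite{Cha17,NPZ19}.

The proof in~\cite[Sections~6--9]{Kra24} first shows that a prime overlap graph has two conformal models.
This is an induction over so-called probes, using split decomposition~\cite{Cun82}, the unique representability of circle graphs without splits~\cite{GSH89}, and maximal splits~\cite{CFK19}.
The CA-modules are then assembled from several equivalence relations and a refinement procedure.
When $V$ is parallel, three kinds of components are treated separately.
None of these steps appears here.
We take as our definition the rule by which~\cite[Section~5]{Kra24} reads the data structure from one model, and we prove directly that every model gives the same result.

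Several ingredients of our argument are known.
Naji~\cite{Naj85} characterized circle graphs by linear equations over $\mathbb F_2$ that every oriented chord diagram satisfies.
Lemma~\ref{lem:rainbow} is what his equation for an induced three-vertex path says about the difference of two solutions.
It is also a circular form of Gallai's forcing rule for transitive orientations, which McConnell~\cite{McC03} adapted to interval models with prescribed intersection types.
Lemma~\ref{lem:gaps} appears in the proof of Naji's theorem by Geelen and Lee~\cite[Section~3]{GL18}.
Our contribution is to treat the difference of two models as a Gallai colouring and to derive the whole structure theorem from it.
The algorithms follow the plan of~\cite[Sections~10 and~11]{Kra24}, which goes back to~\cite{AHU74,LB79}, with shorter verifications.

\section{Conformal models of $\Gov$}
\label{sec:ds}

Fix a conformal model $\phi$.
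From $\phi$ we define a structure $\DS$ consisting of the CA-modules, their slots and metachords, and a set $\Pi$ of circular orders of the slots.

\subsection{CA-modules, slots, and metachords}
A \emph{CA-module} is a set that is maximal among the bands of $\phi$ contained in a child of~$V$.
By Lemma~\ref{lem:union} the CA-modules partition $V$, and each of them lies in one component.
Denote the slots of a CA-module $S$ by $S^0$ and $S^1$, in either order.
For $u\parallel v$ in $S$ write $u<_Sv$ if the end of $u$ precedes the end of $v$ in the slot $S^0$ of~$\phi$.
Since this means that $u$ precedes $v$ in $S^0$ and follows it in $S^1$, the relation $<_S$ is a transitive orientation of $(S,{\parallel})$.
The triple $(S^0,S^1,{<_S})$ is the \emph{metachord} of~$S$.

\begin{definition}
A pair $(\tau^0,\tau^1)$ of linear orders of $S^0$ and $S^1$ is an \emph{admissible model} of $S$ if for all $u,v\in S$:
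\begin{itemize}
\item when $u\sim v$, the ends of $u$ and $v$ come in the same order in $\tau^0$ and $\tau^1$;
\item when $u<_Sv$, the end of $u$ precedes that of $v$ in $\tau^0$ and follows it in $\tau^1$.
\end{itemize}
\end{definition}

\subsection{PQS-tree}
The components of $\Gov$ are called \emph{Q-nodes}.
Two components are \emph{neighbouring} if no third component has them in different gaps.
A \emph{P-node} is a maximal set of at least two pairwise neighbouring components.
Let $\TT_0$ be the graph that joins each P-node to its members.
By the remark after Lemma~\ref{lem:gaps}, it depends only on~$G$.

\begin{lemma}
\label{lem:tree}
The graph $\TT_0$ is a tree.
In every conformal model, two components other than $Q$ lie in the same gap of a component $Q$ if and only if they lie in the same subtree of $\TT_0-Q$.
\end{lemma}
\begin{proof}
We build a tree from the model and then identify it with $\TT_0$.
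To \emph{expand} a non-empty gap of a component $Q$, let $\gamma$ be the word in this gap.
Let $Q_1$ be the component of the first letter of $\gamma$, and let $\gamma_1$ be the prefix of $\gamma$ ending at the last letter of~$Q_1^*$.
Any other component lies in one gap of $Q_1$, hence entirely inside or entirely outside~$\gamma_1$.
Continuing, we factor $\gamma=\gamma_1\cdots\gamma_k$, where $\gamma_i$ runs from the first to the last letter of a component~$Q_i$.
Create a new node adjacent to $Q,Q_1,\dots,Q_k$, and for each $i$ expand the non-empty gaps of $Q_i$ within~$\gamma_i$.

Expanding all non-empty gaps of one component $Q_0$ gives a tree rooted at $Q_0$ that contains every component once.
The subtrees below a component $Q$ hold the contents of its expanded gaps.
If $Q\neq Q_0$, the rest of the tree holds the contents of its one remaining gap.
So this tree has the stated property.
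Consequently two components are neighbouring exactly when the path between them passes through no third component, that is, when they have a common neighbour.
As a tree has no cycles, the P-nodes are precisely the neighbourhoods of the new nodes.
\end{proof}

The \emph{PQS-tree} $\TT$ arises from $\TT_0$ by attaching the two slots of each CA-module as leaves to the component containing it.
An \emph{ordering} of an inner node is a circular order of its neighbours.
Choosing an ordering for each inner node embeds $\TT$ in the plane and so gives a circular order of the slots.
As for any tree, a circular order of the leaves arises in this way if and only if the leaves on either side of each edge are contiguous, and it then determines the orderings.

Let $\psi$ be a conformal model in which the slots are contiguous.
By Lemma~\ref{lem:tree}, its order of the slots arises from orderings $\psi_{|N}$ of the inner nodes~$N$.
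For a component $Q$, the word $\psi_{|Q}$ is obtained from $\psi$ by contracting each slot in $Q^*$ to one letter and each non-empty gap of $Q$ to the corresponding P-node.
This makes sense as soon as the slots in $Q^*$ are contiguous, and $(\psi^R)_{|Q}\equiv(\psi_{|Q})^R$.
The sets of permitted orderings are as follows:
\begin{itemize}
\item for a P-node $P$, the set $\Pi(P)$ contains all orderings;
\item if $V$ is prime or parallel, then $\Pi(Q)=\{\phi_{|Q},(\phi_{|Q})^R\}$ for every Q-node $Q$;
\item if $V$ is serial, then $V$ is the only inner node, and $\Pi(V)$ contains all orderings in which the slots of any two CA-modules alternate.
\end{itemize}
Let $\Pi$ be the set of circular orders of the slots given by permitted orderings.
A circular order of $V^*$ is \emph{admissible by $\DS$} if it is obtained from a member of $\Pi$ by replacing $S^0,S^1$ with an admissible model $\tau^0,\tau^1$ of $S$, for each CA-module~$S$.
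We can now state the structure theorem, \cite[Theorem~6.2]{Kra24}.

\begin{theorem}
\label{thm:main}
A circular order of $V^*$ is a conformal model if and only if it is admissible by~$\DS$.
Up to exchanging the names $S^0$ and $S^1$, neither $\DS$ nor the tree $\TT$ with its sets $\Pi(N)$ depends on~$\phi$.
\end{theorem}

\subsection{Admissible models and the PQSM-tree}
Let $S$ be a CA-module.
The inner nodes of $\MD(S,{\sim})$ are called \emph{M-nodes}.
For any node $M$ of this tree put $M^j=M^*\cap S^j$.
An \emph{ordering} of an M-node is a pair $(\pi^0,\pi^1)$, where $\pi^j$ is a linear order of the sets $K^j$ of its children~$K$.

\begin{lemma}
\label{lem:mnodes}
In an admissible model of $S$ all sets $M^j$ are contiguous, so the model gives an ordering of each M-node.
This is a bijection between the admissible models and the choices of one ordering from $\Pi(M)$ for each M-node $M$.
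Here, if $(\pi^0,\pi^1)$ is the ordering of $M$ given by $\phi$, the set $\Pi(M)$ consists of:
\begin{itemize}
\item $(\pi^0,\pi^1)$ alone if $M$ is parallel, and then $\pi^1=(\pi^0)^R$;
\item $(\pi^0,\pi^1)$ and $((\pi^1)^R,(\pi^0)^R)$ if $M$ is prime;
\item all pairs that list the children twice in the same order if $M$ is serial.
\end{itemize}
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:dm}, the admissible models are the pairs $({\prec}\cup{<_S},\,{\prec}\cup{>_S})$ with $\prec$ a transitive orientation of $(S,{\sim})$.
Apply Theorem~\ref{thm:gallai} to $(S,{\sim})$ and to $(S,{\parallel})$, which have the same strong modules.
In either order, of any two siblings one entirely precedes the other, which gives contiguity.
The ordering of $M$ corresponds to the orientation of the quotient graph at $M$, and these orientations are independent.
The quotient is edgeless for parallel $M$ and complete for serial~$M$.
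For prime $M$, reversing its orientation turns $(\pi^0,\pi^1)$ into $((\pi^1)^R,(\pi^0)^R)$.
\end{proof}

The \emph{PQSM-tree} is $\TT$ with each tree $\MD(S,{\sim})$ attached at the leaf~$S^0$.
An \emph{ordering} of it is a choice of a member of $\Pi(N)$ for every P-, Q- and M-node~$N$.
Each $\Pi(N)$ is specified by the type of $N$ and one member, so the tree takes space $\Oh{n}$.
Theorem~\ref{thm:main} and Lemma~\ref{lem:mnodes} give all of Theorem~\ref{thm:intro-structure} except the running time.

\section{Proof of the structure theorem}
\label{sec:proof}

We first reduce Theorem~\ref{thm:main} to the following statement.
The CA-modules are still those read from~$\phi$.

\begin{proposition}
\label{prop:key}
If $V$ is serial, the CA-modules are the children of~$V$.
In all cases, every conformal model $\psi$ satisfies:
\begin{description}
\item[(P1)] each CA-module $S$ is a band of $\psi$ with slots $S^0$ and $S^1$;
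\item[(P2)] $\psi_{|Q}\in\Pi(Q)$ for each component $Q$.
\end{description}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Necessity.}
Let $\psi$ be conformal.
By (P1) and (P2), the slots are contiguous in $\psi$ and their order belongs to~$\Pi$.
Let $a,b\in S^0$ be ends of $u,v\in S$.
If $u\sim v$, then $a,b$ and $\bar a,\bar b$ come in the same order, because the chords cross.
If $u<_Sv$, then $\psi\Vert\{u,v\}\equiv\phi\Vert\{u,v\}\equiv a\,b\,\bar b\,\bar a$.
So $\psi$ fills $S^0,S^1$ with an admissible model.

\emph{Sufficiency.}
Let $\psi$ be admissible by $\DS$, and let $u\neq v$, where $u$ lies in a CA-module $S$ of a component~$Q$.
We check the condition of Observation~\ref{obs:conformal}.
For $v\in S$ it holds by the definition of an admissible model, so let $v\notin S$.
If $V$ is serial, then $u\sim v$, and the chords cross in~$\psi$.
Otherwise, note that the side of $u$ containing a given end of $v$ can be read from the ordering of $Q$ alone, where that end is represented by a P-node or by a slot other than $S^0,S^1$.
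This ordering is $\phi_{|Q}$ or $(\phi^R)_{|Q}$, and both $\phi$ and $\phi^R$ are conformal.

\emph{Independence.}
By (P1), each CA-module read from $\phi$ lies in one read from $\psi$, and by symmetry conversely.
So the two partitions coincide.
The slots agree by (P1), the orders $<_S$ by the necessity part, and the sets $\Pi(Q)$ by (P2).
\end{proof}

\subsection{Serial case}
\begin{proof}[Proof of Proposition~\ref{prop:key} for serial $V$]
Let $M$ be a child of $V$, let $\psi$ be any conformal model, and let $z\notin M$.
The chord $z$ crosses all of $M$, so its ends lie at the poles of a half $H$ of~$M$.
If $u\parallel v$ are in $M$ and $\phi\Vert\{u,v\}\equiv a\,\bar a\,b\,\bar b$, then $\psi$ has the same restriction, so $H$ and $\ov H$ split these four letters into $\{\bar a,b\}$ and $\{\bar b,a\}$.
As $(M,{\parallel})$ is connected, these conditions determine the partition $\{H,\ov H\}$, which therefore depends on neither $z$ nor~$\psi$.
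Hence $M$ is a band of every conformal model, always with the same slots.
So the children are the CA-modules and (P1) holds.
Chords from different children cross, which is (P2).
\end{proof}

\subsection{Comparing two models}
Let $\psi$ be a conformal model.
Colour a pair $uv$ of vertices
\begin{itemize}
\item \emph{white} if $u\parallel v$,
\item \emph{blue} if $u\sim v$ and $\phi\Vert\{u,v\}\equiv\psi\Vert\{u,v\}$,
\item \emph{red} if $u\sim v$ and $\phi\Vert\{u,v\}\not\equiv\psi\Vert\{u,v\}$.
\end{itemize}
Thus, on passing from $\phi$ to $\psi$, \emph{an end of $v$ changes its side of $u$ if and only if $uv$ is red}.
The colouring is symmetric in $\phi$ and $\psi$, and replacing $\psi$ by $\psi^R$ exchanges red and blue.

\begin{lemma}
\label{lem:rainbow}
There is no rainbow triangle.
\end{lemma}
\begin{proof}
Let $uv$ be white and let $z$ cross both $u$ and~$v$.
Choose ends $a$ of $u$ and $b$ of $v$ so that both models restrict to $a\,\bar a\,b\,\bar b$.
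In each model, $z$ has one end between $a$ and $\bar a$ and the other between $b$ and~$\bar b$.
If the same end lies between $a$ and $\bar a$ in both models, then $zu$ and $zv$ are blue.
Otherwise both are red.
\end{proof}

\begin{lemma}
\label{lem:transfer}
Let $H$ be a half of $C$ in $\phi$, and let $x$ be an end of a chord outside $C$ that forms no red pair with a chord of~$C$.
\begin{enumerate}
\item If $x$ is at a pole of $H$ in $\phi$, then in $\psi$ too $H$ is a half and $x$ is at one of its poles.
\item If $H$ is a half in $\psi$ and $x$ is inside $H$ in both models, then red is disconnected on~$C$.
\end{enumerate}
\end{lemma}
\begin{proof}
By assumption, $x\in\phi(a)$ if and only if $x\in\psi(a)$, for every $a\in C^*$.

(1) The first ends read from $x$ are thus the same in both models, and they form $H$ or~$\ov H$.
Suppose that $\psi$ has letters $a,b\in C^*$ in the order $x\,a\,\bar a\,b\,\bar b$.
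The two chords do not cross, so $\phi$ also restricts to $a\,\bar a\,b\,\bar b$, and no half in $\phi$ contains both $a$ and~$b$.
But $a$ and $b$ are first ends, a contradiction.
Now apply Observation~\ref{obs:pole} to~$\psi$.

(2) In both models, the letters that precede $x$ within $H$ form the set $X=\{a\in H: x\in\phi(a)\}$, and $\emptyset\neq X\neq H$.
If the chords of $a\in X$ and $b\in H\setminus X$ cross, then both models restrict to $a\,b\,\bar a\,\bar b$.
So no red pair joins a chord with an end in $X$ to a chord with an end in $H\setminus X$.
\end{proof}

\subsection{Prime and parallel cases}
In this subsection $V$ is not serial.

\begin{lemma}
\label{lem:band}
Every red component $C$ is a component of $\Gov$ or a band of $\phi$.
\end{lemma}
\begin{proof}
The graph $(C,{\sim})$ is connected; suppose $C$ is not a component of~$\Gov$.
By Lemmas~\ref{lem:rainbow} and~\ref{lem:gallai}(1), $V\setminus C$ splits into the set $Z$ of vertices joined to all of $C$ in blue and the set $W$ of those joined to all of $C$ in white.
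We have $Z\neq\emptyset$ as $C$ is not a component, and $W\neq\emptyset$ as $V$ is not serial.
For $z\in Z$, the letters of $C^*$ on the left side of $z$ form the same set $H_z$ in both models.
In both it is a half, with the ends of $z$ at its poles.

Let $z\in Z$ and $w\in W$.
In $\phi$ both ends of $w$ lie in one gap of~$C$.
We claim that this gap is a pole of~$H_z$.
If not, it is inside some $H\in\{H_z,\ov{H_z}\}$.
Then both ends of $w$ are on the same side of $z$ as~$H$.
So $wz$ is white, and they are on that side in $\psi$ as well.
Hence $w^0$ is not inside $\ov H$ in~$\psi$.
Nor is it at a pole in $\psi$, by Lemma~\ref{lem:transfer}(1) with $\phi$ and $\psi$ exchanged.
So $w^0$ is inside $H$ in both models, and red is disconnected on $C$ by Lemma~\ref{lem:transfer}(2).
This contradiction proves the claim.

By the claim and Observation~\ref{obs:pole}, $\{H_z,\ov{H_z}\}$ is the partition of $C^*$ into first and second ends read from $w^0$, for any fixed $w\in W$.
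So it does not depend on~$z$.
All ends of chords of $Z\cup W$ lie at its poles, which means that $C$ is a band of~$\phi$.
\end{proof}

\begin{lemma}
\label{lem:redblue}
If a component $Q$ is not a CA-module, then red or blue is disconnected on~$Q$.
\end{lemma}
\begin{proof}
We have $|Q|\geq2$, since $Q$ is a union of CA-modules.
By Lemma~\ref{lem:gallai}(2) we may assume that white is disconnected on~$Q$.
Then $Q\neq V$, as $V$ is not serial.
So $Q$ is a child of $V$, and therefore not a band of~$\phi$.
All pairs leaving $Q$ are white.
Fix a letter $x\notin Q^*$; the first ends of $Q$ read from $x$ are the same in both models.
By Observation~\ref{obs:pole} there are two cases.

\emph{Case 1: two chords $u,v\in Q$ have ends $a,b$ that occur in $\phi$ in the order $x\,a\,\bar a\,b\,\bar b$.}
Then $uv$ is white and $a,b$ are first ends, so in $\psi$ the order is
\[
x\,a\,\bar a\,b\,\bar b\qquad\text{or}\qquad x\,b\,\bar b\,a\,\bar a .
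\]
Let $M\subsetneq Q$ be the white component on $Q$ that contains $u$ and~$v$.
Each $z\in Q\setminus M$ crosses both $u$ and $v$, so in each model its first end lies between the ends of whichever of $u,v$ is read first.
Hence, for the left order $zu$ is blue for all such $z$, and for the right order it is red for all such~$z$.
By Lemma~\ref{lem:gallai}(1), all pairs between $M$ and $Q\setminus M$ have this one colour.
The other of the two colours is disconnected on~$Q$.

\emph{Case 2: in $\phi$ the letter $x$ is at a pole of a half $H$ of $Q$.}
As $Q$ is not a band, some letter $y\notin Q^*$ is inside $H$ or $\ov H$ in $\phi$; by symmetry, inside~$H$.
Lemma~\ref{lem:transfer}(1) applied to $x$ shows that $H$ is a half in~$\psi$.
Applied to $y$ with the models exchanged, it shows that $y$ is not at a pole of $H$ in~$\psi$.
If $y$ is inside $H$ in $\psi$, then red is disconnected on $Q$ by Lemma~\ref{lem:transfer}(2).
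Otherwise $y$ is inside $\ov H$ in $\psi$, and so is $\bar y$, which lies in the same gap of~$Q$.
Then in $\psi^R$ the set $H$ is a half with $y$ inside it.
Lemma~\ref{lem:transfer}(2) for $\phi$ and $\psi^R$ now shows that blue is disconnected on~$Q$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key} for prime or parallel $V$]
Fix a component $Q$.
We prove (P1) for the CA-modules in $Q$ and (P2) for~$Q$.
Both statements hold for $\psi$ if they hold for $\psi^R$, so we are free to reflect~$\psi$.

We may assume that \emph{no red pair joins two different CA-modules of $Q$}.
This is vacuous if $Q$ is a CA-module.
Otherwise, by Lemma~\ref{lem:redblue}, we can arrange that red is disconnected on~$Q$.
Each red component $C\subseteq Q$ is then a proper subset of $Q$, hence a band of $\phi$ by Lemma~\ref{lem:band}.
Moreover, $C$ lies in a child of~$V$: if $V$ is parallel then $Q$ is a child, and if $V$ is prime then this holds for every module other than~$V$.
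So $C$ lies in a CA-module, as required.

Thus no red pair leaves a CA-module $S\subseteq Q$.
Lemma~\ref{lem:transfer}(1), applied to $H=S^0$ and to each letter outside $S^*$, gives (P1).

For (P2), let $U$ contain one vertex from each CA-module in~$Q$.
These modules partition the connected set $Q$, so $(U,{\sim})$ is connected.
There is no red pair in $U$, so $\psi\Vert U\equiv\phi\Vert U$ by Lemma~\ref{lem:gaps}(2).
Hence the slots of $Q$ come in the same circular order in both models.
By Lemma~\ref{lem:gaps}(1), each letter outside $Q^*$ lies in the same gap of $U$ in both models, that is, between the same two consecutive slots.
Between consecutive slots there is just one gap of $Q$, so $\psi_{|Q}\equiv\phi_{|Q}$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Linear-time construction of the PQSM-tree}
\label{sec:algo}

As in~\cite{Kra24}, we use two linear-time algorithms.
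The recognition algorithm of McConnell~\cite{McC03} returns a normalized model of a circular-arc graph without twins and universal vertices.
The algorithm of McConnell and Spinrad~\cite{MS99} returns the modular decomposition tree of any graph.
So we compute $\phi$, then $\Gov$ by testing each edge of $G$ for overlap, and then $\MD(\Gov)$.

\emph{Strong modules that are bands.}
For a strong module $M\neq V$, find $a\in M^*$ whose predecessor in $\phi$ is not in~$M^*$.
Then $M$ is a band if and only if the set $X$ of $|M|$ consecutive letters starting at $a$ contains one end of each chord of $M$, and $\ov X$ is contiguous.
This test takes time $\Oh{|M|}$.
The sizes of all strong modules sum to $\Oh{n+m}$, by a well-known count.
Each non-parallel proper ancestor of $\{v\}$ contains a neighbour of $v$ outside the child containing $v$, and the parent of a parallel node is not parallel.
So $v$ lies in at most $2\deg(v)+2$ strong modules.

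\emph{CA-modules.}
Call a set a \emph{block} if it is maximal among the strong modules other than $V$ that are bands.
The blocks partition $V$, and each lies in a CA-module.
\emph{Link} two blocks in the same child of $V$ if they have slots $X$ and $Y$ such that, in $\phi$, $X$ is next to $Y$ and $\ov X$ is next to~$\ov Y$.
One scan of $\phi$ finds all links.

\begin{lemma}
Two blocks lie in the same CA-module if and only if a chain of links joins them.
\end{lemma}
\begin{proof}
The union of two linked blocks is a band in a child of $V$, so it lies in a CA-module.
Conversely, let $S$ be a CA-module.
If $S$ is strong, it is a block.
Otherwise $S$ is the union of some, but not all, children of a serial or parallel node.
These sets are the children of $S$ in $\MD(S,{\sim})$, so they are bands by Lemma~\ref{lem:mnodes}.
They are blocks, because their parent in $\MD(\Gov)$ is not contained in~$S$.
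By the same lemma, their orders in $S^0$ and $S^1$ are equal or opposite.
Hence consecutive ones are linked.
\end{proof}

\emph{The tree.}
The CA-modules are disjoint, so computing all trees $\MD(S,{\sim})$ takes linear time.
To get the orderings that $\phi$ gives to the M-nodes, pick one letter from each set $M^j$ and bucket-sort these letters by their positions in the slots.
Finally, compute the circular lists $\phi\Vert Q$ for all components $Q$ in one scan, and run the construction from Lemma~\ref{lem:tree}.
Each factor $\gamma_i$ is found in constant time, because its last letter is the predecessor of its first letter in $\phi\Vert Q_i$.
This gives $\TT$ and the words $\phi_{|Q}$ in time $\Oh{n}$, and proves Theorem~\ref{thm:intro-structure}.

\section{Linear-time canonization}
\label{sec:canon}

We encode the PQSM-tree by a nested expression.
A \emph{term} is a non-negative integer, or a non-empty sequence $(\dots)$, multiset $\ms{\dots}$, or circular sequence of terms.
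A term is stored as a rooted acyclic digraph in which each node points to its entries, so subterms may be shared.
We use two classical facts.
Strings of total length $\ell$ over $\{0,\dots,\Oh{\ell}\}$ can be sorted lexicographically in time $\Oh{\ell}$~\cite{AHU74}.
The lexicographically least cyclic shift of a string of length $\ell$ can be found in time $\Oh{\ell}$~\cite{Boo80}.
The next lemma is a variant of the tree isomorphism algorithm of~\cite{AHU74}.

\begin{lemma}
\label{lem:terms}
Let a term be given by a digraph with at most $s$ nodes and arcs, all its integers being at most~$s$.
In time $\Oh{s}$ one can compute a string of $\Oh{s}$ integers of value $\Oh{s}$, so that two terms get the same string if and only if they are equal.
\end{lemma}
\begin{proof}
Number the distinct subterms in order of increasing height, beginning with the integers in increasing order.
The \emph{record} of an integer is its kind and value.
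The record of any other subterm is its kind followed by the numbers of its entries; these are sorted for a multiset, and shifted to be lexicographically least for a circular sequence.
Subterms of the same height are equal exactly when their records are, and we number them in the lexicographic order of records.
The output lists the distinct records in order, each preceded by its length.
It depends only on the term, and it determines the term.

For each $h\geq1$ keep a list $L_h$ of the arcs leaving nodes of height $h$, appending an arc when its head is numbered.
When height $h$ is reached, $L_h$ is complete and sorted by the numbers of the heads.
One pass over $L_h$ sorts all multisets of height $h$ and replaces the numbers temporarily by their ranks, which are at most~$|L_h|$.
By the two facts above, height $h$ then takes time $\Oh{|L_h|}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro-canon}]
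Let $G'$ be a circular-arc graph with $n$ vertices, $c$ of them universal.
If $G'$ is complete, its term is the integer~$c$.
Otherwise, delete the universal vertices and keep one vertex $v$ from each class of twins, recording the size $\mu(v)$ of the class.
This takes linear time, by sorting the closed neighbourhoods.
The resulting graph $G$ has no twins and no universal vertices, and the isomorphism types of $G'$ and of $(G,\mu,c)$ determine each other.
Compute the PQSM-tree of~$G$.

\emph{The term.}
Let $M$ be a node of some $\MD(S,{\sim})$, and let $X$ be $M^0$ or~$M^1$.
If $M$ is not a leaf, its children divide $X$ into parts $X_1,\dots,X_k$.
Put
\[
t(X)=\begin{cases}
(0,i,\mu(v)) & \text{if } X=\{v^i\},\\
(1,\ms{t(X_1),\dots,t(X_k)}) & \text{if $M$ is serial},\\
(2,\ms{r_\pi:\pi\in\Pi(M)}) & \text{if $M$ is prime or parallel}.
\end{cases}
\]
Here $r_\pi=(t(X_1),p_1,\dots,t(X_k),p_k)$, where the parts of $X$ are listed in the order given by $\pi$, and $p_i$ is the position that $\pi$ gives to $\ov{X_i}$ among the parts of~$\ov X$.

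If $V$ is serial, let $t(V)=(3,\ms{\,\ms{t(S^0),t(S^1)}: S\text{ a CA-module}\,})$ and call $V$ the root.
Otherwise, note that all leaves of $\TT_0$ are Q-nodes.
So $\TT_0$ has even diameter and a unique centre, which we take as the root.
Put
\[
t(P)=(4,\ms{t(Q): Q\text{ a child of }P}),\qquad
t(Q)=(5,\ms{q_\pi:\pi\in\Pi(Q)}).
\]
The circular sequence $q_\pi$ arises from $\pi$ by replacing the parent of $Q$, if any, with $0$, each child P-node $P$ with $t(P)$, and each slot $X$ with $(6,t(X),d)$, where $d$ is the clockwise distance from $X$ to $\ov X$ in~$\pi$.

The term of $G'$ is $(c,t(\text{root}))$.
The sets $\Pi(\cdot)$ listed in it have at most two members.
Storing each $t(\cdot)$ once thus gives a digraph of size $\Oh{n}$ with integers of value $\Oh{n}$.
We output the string of Lemma~\ref{lem:terms}.
It remains to show that two graphs have equal terms exactly when they are isomorphic.

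\emph{Isomorphic graphs have equal terms.}
An isomorphism $\alpha$ of reduced graphs carries normalized models to normalized models via $v^i\mapsto\alpha(v)^i$.
By Theorem~\ref{thm:main} and Lemma~\ref{lem:mnodes}, it therefore preserves the slots, the nodes and the sets $\Pi(\cdot)$.
It may exchange the names $S^0$ and $S^1$, but the term does not depend on these names.

\emph{The term determines the graph.}
From $t(X)$ we can write down words for both $X$ and $\ov X$, using new vertex names.
A leaf gives $v^i$, $v^{1-i}$ and $\mu(v)$.
At a serial node, concatenate the words of the children in any order, the same for $X$ and~$\ov X$.
At any other M-node, pick one $r_\pi$ and arrange the words as it prescribes.

If $V$ is serial, decode one term of each pair $\ms{t(S^0),t(S^1)}$ into words $\tau_i,\tau_i'$, and form $\tau_1\cdots\tau_k\tau_1'\cdots\tau_k'$.
Otherwise descend from the root, ordering each P-node arbitrarily and picking one $q_\pi$ at each Q-node.
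The numbers $d$ match the slots in pairs, and we fill each pair by decoding one of its two terms.

Every choice made here selects a member of some $\Pi(N)$.
So, up to a renaming of vertices that preserves $\mu$, the resulting circular word is admissible by $\DS$, and by Theorem~\ref{thm:main} it is a model of~$G$.
Thus the term determines $(G,\mu,c)$, and hence $G'$, up to isomorphism.
\end{proof}

\end{document}
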